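\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{fu}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Lie algebras graded by arbitrary finite weight systems in the stable range}
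\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a Lie algebra graded by a finite weight system of $\g=sl_n$
($n\ge7$), $so_n$ or $sp_n$ ($n\ge8$). Suppose that the highest weights of the
$\g$-module $L$ have fewer than $n/3$ non-zero coordinates (at most $n/4$ for
$so_n$ and $sp_n$); their size is not restricted. We show that $L$ has a
canonical finite series of ideals whose odd factors are nilpotent of class at
most $2$ and whose even factors are, up to a nilpotent quotient of absolutely
bounded class, centrally isogenous to unitary Lie algebras over associative
algebras with involution. We classify the algebras generated by their components
of highest degree, describe the prime ones, and show that a bound on the number
of coordinates which is linear in $n$ cannot be avoided.
\end{abstract}

\maketitle

\section{Introduction}

The theory of root graded Lie algebras began with the theorem of Berman and Moody
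\cite{BM} that a Lie algebra graded by a simply-laced root system is determined,
up to central isogeny, by a coordinate algebra. Benkart and Zelmanov \cite{BZ}
extended it to the other reduced systems, and Neher \cite{Ne} worked over more
general rings of scalars. The systems $BC_r$ were treated in \cite{ABG2,BS} and
central extensions in \cite{ABG1}. The definition makes sense for any finite set
of weights, and in this form it is used in the study of locally finite Lie
algebras \cite{BBZ,BB}. One would like to know what becomes of coordinatization in
this generality.

In what follows $\bbF$ is a field of characteristic zero, $\g$ is one of the split
Lie algebras $sl_n$, $so_n$, $sp_n$ over $\bbF$, and $V$ is its natural module. A
Lie algebra $L\supseteq\g$ is \emph{$(\Gamma,\g)$-graded} if it is a sum of weight
spaces with weights in the finite set $\Gamma$ and is generated by $\g$ as an
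ideal. The \emph{length} of a simple $\g$-module is the number of non-zero
coordinates of its highest weight, and its \emph{degree} is the sum of their
absolute values. We call $L$ \emph{stable} if its simple submodules have length at
most $\ell$, where $\ell\ge2$ and
\begin{equation}\label{eq:stable}
n>3\ell\quad\text{for }\g=sl_n,\qquad\qquad n\ge4\ell\quad\text{for }\g=so_n,\ sp_n.
\end{equation}
The aim of this paper is to determine the structure of all stable
$(\Gamma,\g)$-graded Lie algebras.

Weight systems other than root systems have so far been studied one at a time.
Bahturin and Benkart \cite{BB} and Benkart and Elduque \cite{BE} added the weights
of $V$ and $V^*$ to the roots of $sl_n$. Baranov and Yaseen \cite{BY} admitted all
$sl_n$-modules of degree at most $2$. This gives the system $\Theta_n$, which is
related to the quasiclassical algebras of \cite{BZa}. They proved that for
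$n\ge7$, and under extra conditions for $n=5,6$, every $\Theta_n$-graded Lie
algebra is centrally isogenous to a unitary Lie algebra. See \cite{Ya,DS} for some
systems of small rank. The method of \cite{BY} starts from a table of the
equivariant products between the permitted modules, and such tables grow rapidly
with the degree. For arbitrary $\Gamma$, the main known result is Zelmanov's
description of the \emph{simple} Lie algebras with a finite grading \cite{Ze},
which rests on the structure theory of Jordan systems. It does not describe
radicals, whereas the coordinatization theorems above hold with no assumption of
semisimplicity.

Let $d$ be the largest degree of a simple submodule of $L$, and let $L_j$ be the
ideal generated by the simple submodules of degree at least $j$. Then
\begin{equation}\label{eq:series}
L=L_2\supseteq L_3\supseteq\dots\supseteq L_d\supset L_{d+1}=0.
\end{equation}
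Our main result (Theorem \ref{structure}) describes every factor of this series
for a stable $L$.
\begin{itemize}
\item[(a)] If $j$ is odd, then $L_j/L_{j+1}$ is nilpotent of class at most $2$.
\item[(b)] If $j=2k$, then $L_j/L_{j+1}$ has an ideal which is centrally isogenous
to the special unitary Lie algebra of a hermitian module
$\bigoplus_{\deg V(\lambda)\le k}V(\lambda)\otimes B_\lambda$ over an associative
algebra with involution. The quotient by this ideal is nilpotent, of class bounded
by a constant independent of $L$, $\Gamma$, $\g$ and $j$.
\end{itemize}
Thus associative algebras with involution are the only coordinates needed in the
stable range. For $d=2$ the series has one factor and (\ref{eq:stable}) becomes
$n\ge7$ for $sl_n$, which is exactly the range in which the theorem of \cite{BY}
is unconditional. The same bound $n\ge7$ now covers weights of any size, provided
that their length is at most $2$. We do not attempt to classify the extensions
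between the factors of (\ref{eq:series}).

The results are obtained in the following steps.
\begin{enumerate}
\item We use classical invariant theory to replace $L$ by a Lie algebra $\cL$ on
which a classical Lie algebra of infinite rank acts (Proposition \ref{lift}).
\item We organize the multiplication in $\cL$ by the number of contracted tensor
indices, and show that a product of two elements of the top ideal contracts at
least $d/2$ of them (Proposition \ref{key}). This gives (a).
\item For $d=2k$ we construct the coordinate algebra $A$ and a hermitian
$A$-module (Proposition \ref{coord}).
\item We return to $L$ and prove (b) (Theorems \ref{top} and \ref{structure}).
\item We classify the algebras with $L=L_d$ up to central isogeny (Theorem
\ref{classification}) and describe the prime algebras, without assuming that they
are non-degenerate (Theorem \ref{prime}).
\item We show that (a) fails for $sl_n$ when $n=3\ell=9$, and when $n=2\ell$ for
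any even $\ell$ (Examples \ref{E8} and \ref{grassmann}).
\end{enumerate}
Step (1) uses Deligne's interpolation categories \cite{De}, and the modules which
appear there are the tensor modules of \cite{PS,SS}. The products in step (2) are
reminiscent of Kontsevich's construction of Lie algebras from cyclic operads
\cite{Ko}. Associativity in step (3) is proved by the argument of Berman and
Moody, with blocks of $k$ indices in place of single indices.

Section \ref{sec:def} contains the definitions and the unitary models.
Multiplication is studied in Section \ref{sec:mult} and the coordinate algebra in
Section \ref{sec:coord}. The structure and classification theorems are proved in
Section \ref{sec:class}.

\section{$\Gamma$-graded Lie algebras}\label{sec:def}

In this section we fix the notation for weights, introduce the unitary Lie algebras
that serve as models, and give some examples.

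\subsection{Main definitions}
We speak of type $A$ if $\g=sl_n$ and of type $C$ if $\g=sp_n$. Put $r=n$ in type
$A$ and $r=\lfloor n/2\rfloor$ otherwise, and write weights in the usual form
$\mu=\mu_1\varepsilon_1+\dots+\mu_r\varepsilon_r$. The \emph{support} of $\mu$ is
$\supp\mu=\{i\mid\mu_i\ne0\}$, its \emph{length} is the size of the support, and
its \emph{degree} is $|\mu|=\sum|\mu_i|$. In type $A$ the coordinates are defined
only up to a common constant. We normalize a highest weight so that its length is
minimal, which can be done in only one way if that length is less than $n/2$. This
makes the simple module a $gl_n$-module, and its weights are then taken with
respect to $gl_n$. All weights of a simple module of degree $j$ have degree at most
$j$.

A $(\Gamma,\g)$-graded Lie algebra is perfect and is a direct sum of finite
dimensional simple $\g$-modules. Moreover, if a Lie algebra containing $\g$ is a
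sum of weight spaces with weights in $\Gamma$, then its ideal generated by $\g$ is
$(\Gamma,\g)$-graded. See \cite[Sections 2.3 and 5.1]{BY} for these facts. It will
be convenient to work with a slightly larger class.

\begin{defn}
Fix $\ell\ge2$ satisfying (\ref{eq:stable}). A \emph{stable $\g$-algebra of degree
at most $d$} is a Lie algebra on which $\g$ acts by derivations and which is a sum
of finite dimensional simple modules of length at most $\ell$ and degree at most
$d$.
\end{defn}

We call two Lie algebras \emph{centrally isogenous} if they have isomorphic
quotients by central ideals. For perfect algebras this is the usual notion.

For $k\ge1$ let $\Omega=\Omega_k$ be the set of vectors in $\mathbb Z^r$ of degree
$k$ and length at most $\ell$. By an \emph{orbit} we mean an orbit of the Weyl
group in $\Omega$.

\begin{lem}\label{choice}
Let $\cO,\cO'$ be orbits and let $\xi,\eta\in\mathbb Z^r$. Then there are
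$\mu\in\cO$ and $\mu'\in\cO'$ with $|\mu+\mu'|=2k$ whose supports differ from each
other and from those of $\xi$ and $\eta$.
\end{lem}

\begin{proof}
Let $j,j'\le\ell$ be the lengths of the weights in $\cO,\cO'$. In type $A$ there
are $\binom nj\ge n$ possible supports for $\mu$, and then
$\binom{n-j}{j'}\ge n-j>2\ell$ possible supports for $\mu'$ disjoint from it. In the
other types we take both weights with non-negative coordinates. Since $\ell<r$, each
of them has at least $r\ge4$ possible supports.
\end{proof}

\subsection{Unitary models}\label{sub:models}
Let $A$ be an associative algebra, not necessarily unital, with an involution
$\alpha\mapsto\bar\alpha$, and let $\kappa=\pm1$. A \emph{hermitian $A$-module} is a
right $A$-module $M$ with a bilinear map $h:M\times M\to A$, possibly degenerate,
such that
\[
h(x,y\alpha)=h(x,y)\alpha,\qquad h(y,x)=\kappa\,\overline{h(x,y)}.
\]
For $x,y\in M$ define operators on $M$ by
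\[
\theta_{x,y}(z)=x\,h(y,z),\qquad u_{x,y}=\theta_{x,y}-\kappa\theta_{y,x}.
\]
The $u_{x,y}$ span the \emph{finitary unitary} Lie algebra $\fu(M)$, and
$\su(M)=[\fu(M),\fu(M)]$ is the \emph{special unitary} Lie algebra of $M$. The pairs
$(\theta_{x,y},\kappa\theta_{y,x})$ span an associative subalgebra $R(M)$ of
$\End M\oplus(\End M)^{op}$, which is invariant under the exchange involution $*$.
The map $u\mapsto(u,-u)$ identifies $\fu(M)$ with the Lie algebra $K$ of skew
elements of $R(M)$, so $\su(M)=[K,K]$.

We say that $M$ has \emph{degree at most $k$} if $\g$ acts on $M$ by $A$-linear
maps, $h$ is invariant, and $M$ is a sum of simple $\g$-modules of degree at most
$k$. In this case $M=\bigoplus_\lambda V(\lambda)\otimes B_\lambda$, where the
$B_\lambda$ are $A$-modules, and $h$ pairs $B_\lambda$ with the module attached to
$V(\lambda)^*$.

\begin{example}\label{model}
Suppose that $M$ has degree at most $k$ and that $\g$ acts faithfully by elements
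of $\fu(M)$. Let $\mathfrak u(M)$ be the ideal of $\fu(M)$ generated by $\g$. Since
$\fu(M)$ is a quotient of the $\g$-module $M\otimes M$, the algebra $\mathfrak u(M)$
is $(\Gamma,\g)$-graded, where $\Gamma$ consists of weights of degree at most $2k$.
For $k=1$ the module $M$ is built from $V$, $V^*$ and the trivial module, as in the
models of \cite{ABG2,BY}.
\end{example}

\begin{example}\label{ex:sym}
Let $\g=sl_n$, $n\ge7$. The simple submodules of $sl(S^kV)$ have highest weights
$j(\varepsilon_1-\varepsilon_n)$, $1\le j\le k$. Hence $\bigoplus_{k\le m}sl(S^kV)$,
with $\g$ embedded diagonally, is stable, and every even factor of
(\ref{eq:series}) is simple. The subalgebra
\[
\g\oplus\bigl(sl(S^kV)\otimes t\bbF[t]/(t^m)\bigr)\subseteq sl(S^kV)\otimes\bbF[t]/(t^m)
\]
is also stable and weight graded. Its only simple quotient is $\g$, while the
derived length of its radical tends to infinity with $m$. Here the unitary factor
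of degree $2k>2$ lies inside the radical.
\end{example}

\begin{example}
Let $B$ be a simple module of length at most $\ell$ and degree $d>2$, and let
$B\oplus B^*\oplus\bbF$ be the Heisenberg algebra. Then
$L=\g\ltimes(B\oplus B^*\oplus\bbF)$ is stable and $L_d$ is nilpotent of class $2$.
So the class in (a) cannot be lowered, and the nilpotent quotient in (b) cannot be
omitted.
\end{example}

\section{Multiplication in stable Lie algebras}\label{sec:mult}

From here to the end of Section \ref{sub:top}, $L$ is a stable $\g$-algebra of
degree at most $d$, where $d\ge1$, and $k=\lceil d/2\rceil$. We denote by $I$ the
smallest $\g$-invariant ideal of $L$ containing all simple submodules of degree $d$.
In this section we first enlarge $V$ by an infinite supply of new coordinates, and
then use them to study the products of elements of $I$.

\subsection{Passing to infinite rank}
Let $Y$ be a finite dimensional space. Outside type $A$ it carries a non-degenerate
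form with the same symmetry as the form on $V$. Write $\g(Y)$ for $gl(Y)$, $so(Y)$ or
$sp(Y)$, according to the type. A \emph{tensor type} $T$ is a word in $Y$ and $Y^*$
(in $Y$ alone outside type $A$), and $T(Y)$ is the corresponding tensor product.
Brauer diagrams, oriented in type $A$, define maps $T(Y)\to T'(Y)$ composed of
permutations, contractions and insertions of the canonical invariant $2$-tensor
$c_Y$. The composite of two diagrams is $\pm(\dim Y)^s$ times a third one, where the
sign, the number $s$ of closed loops and the third diagram do not depend on $Y$.

Take the diagrams as bases of the spaces of morphisms, replace $\dim Y$ by $n$ in the
composition rule, and adjoin the images of idempotents. The result is a symmetric
monoidal category $\cB$ \cite{De}, and evaluation at $V$ is a tensor functor on it. A
tensor product of $m$ symmetric powers of $Y$ and $Y^*$ will be called an
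\emph{object of length $m$}.

\begin{lem}\label{invariants}
Let $S,S'$ be objects whose lengths add up to $m$. Then the map
$\Hom_\cB(S,S')\to\Hom_\g(S(V),S'(V))$ is surjective if $m\le3\ell$ and injective if
$m\le4\ell$.
\end{lem}

\begin{proof}
The target is a multihomogeneous component of the algebra of invariants of $m$
vectors and covectors, and the image is spanned by the monomials in their pairings.
We use the two fundamental theorems of invariant theory \cite{We}. By the first, the
invariants are generated by the pairings and by determinants of $n$ distinct
arguments. There are no such determinants if $m\le3\ell<n$.

By the second, the pairings are algebraically independent (apart from their symmetry
or skew-symmetry) if $m\le n$. In type $A$ it is enough that either the number of
vectors or the number of covectors is at most $n$. By (\ref{eq:stable}) this is so
for $m\le4\ell$, and then the image has the same dimension as it has for a very large
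space in place of $V$. For such a space the diagrams are linearly independent.
Finally, $\dim\Hom_\cB(S,S')$ does not depend on the value given to a loop, because
symmetrizers create no loops. Hence the map is injective.
\end{proof}

We now evaluate $\cB$ at a space $Y$ whose dimension need not be $n$. Let $\wt T(Y)$
be the space of formal tensors of type $T$ in which some disjoint pairs of positions
are occupied by a symbol $\mathsf c$ and the remaining positions by vectors of $Y$ or
$Y^*$. If $Y'=Y\oplus Y''$ is large, then the substitution $\mathsf c=c_{Y'}$ embeds
$\wt T(Y)$ in $T(Y')$. A diagram maps $\wt T(Y)$ to $\wt{T'}(Y)$ by a formula which
involves $Y'$ only through a factor $\dim Y'$ for each closed loop. We replace this
factor by $n$. An identity between such maps which holds for all large $Y'$ is
polynomial in $\dim Y'$, so it survives the replacement.

Therefore $T\mapsto\wt T(Y)$ is a linear functor on $\cB$. Juxtaposition gives natural
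maps $\wt T(Y)\otimes\wt{T'}(Y)\to\wt{T\otimes T'}(Y)$ compatible with associativity
and symmetry. These constructions commute with $\g(Y)$, with its classical group, and
with enlarging $Y$. For $Y=V$ the formulas are also valid with $Y'=V$. Hence the
substitution $\mathsf c=c_V$ is a natural surjection $\pi:\wt T(V)\to T(V)$ compatible
with juxtaposition.

Write $L$ as a direct sum of simple modules $L^{(j)}$. Each $L^{(j)}$ is the image of
an idempotent endomorphism of $S_j(V)$, where $S_j$ is the product of the symmetric
powers given by the non-zero coordinates of the highest weight. Thus $S_j$ has length
at most $\ell$ and at most $d$ tensor positions. By Lemma \ref{invariants}, these
idempotents and all components $L^{(i)}\otimes L^{(j)}\to L^{(m)}$ of the bracket come
from unique morphisms of $\cB$. Each component of the anticommutative law or of the
Jacobi identity is an equation between morphisms of objects of total length at most
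$4\ell$, so it holds in $\cB$. Applying our functor, we obtain Lie algebras
\[
\wt L(Y)\subseteq\bigoplus_j\wt{S_j}(Y).
\]
In particular, in type $A$ the bracket of $L$ is $gl_n$-equivariant. From now on
``invariant'' refers to $\g(V)$; for subspaces of $L$ this is the same as
$\g$-invariant.

Let $E_i$ ($i\in\bbN$) be hyperbolic planes with isotropic bases $w_i,w_{-i}$, where
$(w_i,w_{-i})=1$. The form is skew-symmetric in type $C$ and symmetric otherwise. (In
type $A$ it serves only to define the group $\Sigma$ below.) For $X\subseteq\bbN$ put
\[
E_X=\bigoplus_{i\in X}E_i,\qquad \g^X=\g(V\oplus E_X),\qquad \cL^X=\wt L(V\oplus E_X),
\]
taking the union over the finite subsets if $X$ is infinite. Set $\cL=\cL^{\bbN}$ and
$\wt L=\cL^{\emptyset}$. Elements of $\cL^X$ and $\g^X$ are said to be \emph{supported
on} $X$. Let $\Sigma(X)$ be the group of isometries of $E_X$ which permute the vectors
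$\pm w_{\pm i}$ and move only finitely many of them. It is locally finite and acts on
$\cL$ by automorphisms. We give $w_{\pm i}$ the weight $\pm\tau_i$, where the $\tau_i$
form a basis of $\mathbb Z^{(\bbN)}$; dual vectors get the opposite weights. So a
weight of $\cL$ is a pair $(\mu,\nu)$, consisting of a \emph{$V$-weight} $\mu$ and an
\emph{$E$-weight} $\nu$.

\begin{prop}\label{lift}
$(1)$ Every weight $(\mu,\nu)$ of $\cL$ satisfies $|\mu|+|\nu|\le d$. In the case of
equality, the vectors of this weight are supported on $\supp\nu$. If $|\nu|=d$, they
are annihilated by $\g^X$ for all $X$ disjoint from $\supp\nu$.

$(2)$ For finite $X$, the $\g^X$-module $\cL$ is a sum of finite dimensional simple
modules of length at most $\ell$.

$(3)$ For infinite $X$, the $\Sigma(X)$-invariant elements of $\cL^X$ form $\wt L$.

$(4)$ The map $\pi:\wt L\to L$ is a surjective equivariant homomorphism, and its kernel
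$P$ has no weights of degree $d$.

$(5)$ An equivariant surjection $L\to L^\flat$ induces a surjection $\cL\to\cL^\flat$
compatible with all of the above.
\end{prop}

\begin{proof}
A basic formal tensor contains at most $d$ basis vectors. If its weight has degree $d$,
then it contains exactly $d$ of them, no cancellation occurs between their weights, and
$\mathsf c$ is absent. This gives (1) and (4). For (2), embed $\wt{S_j}(Y)$ in
$S_j(Y')$. As a $\g^X$-module, $S_j(Y')$ is a sum of products of at most $\ell$
symmetric powers of the natural module and its dual, and the simple submodules of such
products have length at most $\ell$. An invariant element in (3) is supported on two
disjoint finite sets, hence on the empty set. Finally, (5) follows from Lemma
\ref{invariants}, because the surjection splits as a map of modules.
\end{proof}

\begin{lem}\label{polar}
Let $t\in\wt L$ be a weight vector of degree $d$ and let $i_1,\dots,i_d$ be distinct
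indices. Then $t=y_1\cdots y_d\,\alpha$, where $\alpha\in\cL$ has weight
$(0,\tau_{i_1}+\dots+\tau_{i_d})$ and $y_j\in\g^{\{i_j\}}$ has $E$-weight $-\tau_{i_j}$.
\end{lem}

\begin{proof}
Let $\mu$ be the weight of $t$ and choose $i$ with $\mu_i\ne0$. Let $v$ be the basis
vector of $V$ or $V^*$ whose weight is $\pm\varepsilon_i$, with the sign of $\mu_i$.
Every term of $t$ contains $v$ exactly $|\mu_i|$ times and does not contain the basis
vector $v^*$ of opposite weight. Take a basis vector $w$ of weight $\tau_{i_1}$ (a
covector if $v$ is one). There are root vectors $y,y'\in\g^{\{i_1\}}$ with $yw=v$ and
$y'v=w$ which kill all other basis vectors except $v^*$ and $w^*$. Then
$yy't=|\mu_i|t$. The weight of $y't$ again has degree $d$, and its $V$-weight has degree
$d-1$. Now repeat the argument with $y't$ and $i_2$, and so on.
\end{proof}

\subsection{Contracted products}
Split $\bbN$ into two infinite sets $F$ and $F'$. A \emph{label} is a vector
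$\nu\in\mathbb Z^{(\bbN)}$ with coordinates $0,\pm1$ and support in $F'$. Let $\cL_\nu$
be the sum of the weight spaces of $\cL$ whose $E$-weight agrees with $\nu$ on $F'$, and
let
\[
G_\nu=\cL_\nu\big/\operatorname{span}\{\sigma x-x\mid x\in\cL_\nu,\
\sigma\in\Sigma(F'\setminus\supp\nu)\}.
\]
Define $H_\nu\supseteq G_\nu$ in the same way, starting from $\g^{\bbN}\ltimes\cL$. The
algebra $\g^F$ and the group $\Sigma(F)$ act on each $G_\nu$, and $\Sigma(F')$ permutes
these spaces. Each $G_\nu$ is graded by the $V$-weight and the \emph{$F$-weight} (the
restriction of the $E$-weight to $F$). The degrees of these two weights add up to at
most $d-|\nu|$. In particular, $G_\nu=0$ if $|\nu|>d$.

A family of labels is \emph{admissible} if every index occurs in at most two of them,
and then with opposite signs. Such an index is said to be \emph{contracted}. Let
$x_i\in H_{\nu_i}$ be elements with an admissible family of labels. A representative of
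$x_i$ may involve finitely many \emph{spare} indices from $F'\setminus\supp\nu_i$. Choose
the representatives so that their sets of spare indices are disjoint from each other and
from the supports of all the labels. Then a multilinear Lie monomial in the
representatives defines a class in $H_{\sum\nu_i}$.

\begin{lem}\label{calculus}
$(1)$ This class depends only on the $x_i$, and it can be computed by iterating the
resulting brackets $H_\nu\times H_{\nu'}\to H_{\nu+\nu'}$. In particular, the
anticommutative law and the Jacobi identity hold for admissible families, and $G_0$ is a
Lie algebra acting on each $G_\nu$.

$(2)$ The natural map $\cL^F\to G_0$ is an injective homomorphism. Its image contains all
weight vectors whose $V$-weight and $F$-weight have total degree $d$. If $|\nu|=d$, then
$G_\nu=\cL_\nu$.
\end{lem}

\begin{proof}
(1) Choose disjoint infinite sets $X_i\subset F'$ which avoid the labels. The spare
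indices of finitely many elements and relations can be moved into $X_i$ by a permutation.
Hence $H_{\nu_i}$ is also the space of $\Sigma(X_i)$-coinvariants of the elements whose
spare indices lie in $X_i$. The group $\Sigma(X_i)$ fixes the other representatives and
acts trivially on $H_{\sum\nu_i}$, so the class is well defined for this choice of the
$X_i$. Two choices of finite disjoint sets of spare indices are conjugate, so it does not
depend on the $X_i$. The spare indices of a submonomial are spare or contracted indices of
its arguments, and they do not occur in the remaining arguments. This gives the second
assertion.

(2) If an element of $\cL^F$ is a finite sum of elements $\sigma x-x$, then averaging over
a finite group containing these $\sigma$ shows that it is zero. The other assertions follow
from Proposition \ref{lift}(1).
\end{proof}

We regard $\wt L\subseteq\cL^F$ as subalgebras of $G_0$. Let $\wt I$ be the smallest
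invariant ideal of $\wt L$ containing all weight vectors of degree $d$. Then
$\pi(\wt I)=I$. Let $J_\nu\subseteq G_\nu$ be the span of the brackets $[x,y]$, where
$x\in G_{\nu_1}$, $y\in G_{\nu_2}$, $\nu_1+\nu_2=\nu$, and at least $k$ indices are
contracted. For an admissible pair $\nu',\nu$ we have
\begin{equation}\label{eq:Jideal}
[H_{\nu'},J_\nu]\subseteq J_{\nu+\nu'}.
\end{equation}
Indeed, we can rename the indices contracted in $[x,y]$ so that they avoid $\supp\nu'$ and
then apply the Jacobi identity. The next result is the key to the paper.

\begin{prop}\label{key}
$[\wt I,\wt I]\subseteq J_0$.
\end{prop}

\begin{proof}
By Lemma \ref{polar}, $\wt I$ is spanned by elements $(\ad y_1)\cdots(\ad y_m)\alpha$, where
$\alpha\in G_\nu$, $|\nu|=d$, $y_i\in H_{\nu_i}$, and the labels $\nu_i$ (possibly zero) have
disjoint supports and sum $-\nu$. Take two such elements, built from $\alpha\in G_\nu$ and
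$\alpha'\in G_{\nu'}$. After renaming indices we may assume that $\nu$ and $\nu'$ have disjoint
supports. Then $\alpha$, $\alpha'$ and all the $y_i$ from both elements form an admissible
family.

Let $Q$ be a subfamily of the $y_i$, and let $D,D'$ be products of operators $\ad y_i$ in
which together each member of $Q$ is used once. We prove by induction on the size of $Q$ that
$w=[D\alpha,D'\alpha']$ lies in $J=\bigoplus_\rho J_\rho$. In the identity
\[
[[y,p],q]+[p,[y,q]]=[y,[p,q]]
\]
the right-hand side lies in $J$ by induction and (\ref{eq:Jideal}). So modulo $J$ we can move
all operators to either side:
\[
w\equiv\pm[\alpha,D_1\alpha']\equiv\pm[D_2\alpha,\alpha']\pmod J.
\]
Let $s$ and $s'$ be the numbers of indices of $\nu$ and $\nu'$ which occur in the labels of
$Q$. The outer bracket of $[\alpha,D_1\alpha']$ contracts $s$ indices, and that of
$[D_2\alpha,\alpha']$ contracts $s'$ indices. Hence $w\in J$ if $s\ge k$ or $s'\ge k$.
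Otherwise the label of $w$ has degree $2d-s-s'\ge2d-2k+2>d$, and $w=0$. Taking for $Q$ the
whole family completes the proof.
\end{proof}

\begin{cor}\label{odd}
The ideal $\wt I$ annihilates $G_\nu$ whenever $|\nu|>d/2$. If $d$ is odd, then
$[I,[I,I]]=0$.
\end{cor}

\begin{proof}
The $V$-weights of $G_\nu$ have degree less than $d/2$, so a weight vector of degree $d$ acts
on $G_\nu$ as zero. The annihilator of $G_\nu$ is an invariant ideal, so it contains $\wt I$. If
$d$ is odd, then $k>d/2$ and hence $[\wt I,J_0]=0$. It remains to apply Proposition \ref{key}.
\end{proof}

\section{The coordinate algebra of a stable Lie algebra}\label{sec:coord}

Now let $d=2k$. In this section we show that the spaces $G_\nu$ with $|\nu|=2k$ and $|\nu|=k$
are an associative algebra with involution and a hermitian module over it. We then find a
submodule whose special unitary algebra comes from $\wt L$.

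\subsection{The algebra $A$ and the module $M$}
A \emph{block} is a sequence $a=(a_1,\dots,a_k)$ of vectors of the form $\pm w_{\pm i}$ lying in
distinct planes. Let $\delta_a$ be the sum of their weights. The dual block $a^*$ consists of
the isotropic vectors in the same planes with $(a_j,a_j^*)=1$, so $\delta_{a^*}=-\delta_a$.
Blocks denoted by different letters are assumed to lie in disjoint sets of planes.

Fix blocks $a_0,b_0$ in $F'$ and put
\[
M=G_{\delta_{a_0}},\qquad A=G_{\delta_{a_0}+\delta_{b_0}}=\cL_{\delta_{a_0}+\delta_{b_0}}.
\]
For $x\in M$ and a block $a$ in $F'$ put $x_a=\sigma x$, where $\sigma\in\Sigma(F')$ takes $a_0$
to $a$. For $\alpha\in A$ and any blocks $a,b$ put $\alpha_{a,b}=\sigma\alpha\in\cL$, where
$\sigma\in\Sigma(\bbN)$ takes $a_0,b_0$ to $a,b$. Neither element depends on the choice of
$\sigma$. Let $\kappa=(-1)^k$ in type $C$ and $\kappa=1$ otherwise. Since $a^{**}=-a$ in type $C$
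and $a^{**}=a$ otherwise, replacing a subscript $a$ by $a^{**}$ multiplies an element by $\kappa$.

For $\alpha,\beta\in A$ and $x,y\in M$ we define $\bar\alpha,\alpha\beta,h(x,y)\in A$,
$x\alpha\in M$ and $\langle x,y\rangle\in G_0$ by
\begin{gather*}
\bar\alpha_{a,b}=-\kappa\,\alpha_{b,a},\qquad
(\alpha\beta)_{a,c}=[\alpha_{a,b},\beta_{b^*,c}],\qquad
h(x,y)_{a,b}=[x_a,y_b],\\
(x\alpha)_c=[x_b,\alpha_{b^*,c}],\qquad \langle x,y\rangle=[x_a,y_{a^*}].
\end{gather*}
By equivariance these do not depend on the blocks in $F'$ that are used. The first two formulas
hold in $\cL$ for all blocks.

\begin{prop}\label{coord}
$(1)$ $A$ is an associative algebra with involution and $M$ is a hermitian $A$-module.

$(2)$ $\langle y,x\rangle=-\kappa\langle x,y\rangle$. If $h(x,y)=0$, then
$\langle x\alpha,y\rangle=\langle x,y\bar\alpha\rangle$.

$(3)$ The Lie algebras $G_0$ and $\g^F$ act on $A$, $M$ and $G_0$ as derivations of all these
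products, and $\Sigma(F)$ acts by automorphisms. Both $\g^F$ and $\Sigma(F)$ act trivially on $A$.

$(4)$ The element $\langle x,y\rangle$ acts on $M$ as $u_{x,y}$. Consequently
\begin{equation}\label{eq:bracket}
[\langle x,y\rangle,\langle x',y'\rangle]=\langle u_{x,y}x',y'\rangle+\langle x',u_{x,y}y'\rangle.
\end{equation}
\end{prop}

\begin{proof}
(1) A bracket whose label consists of three or more blocks is zero, since $3k>d$. So the Jacobi
identity for the triples
\[
(\alpha_{a,b},\beta_{b^*,c},\gamma_{c^*,e}),\qquad
(x_b,\alpha_{b^*,c},\beta_{c^*,e}),\qquad
(x_a,y_b,\alpha_{b^*,c})
\]
gives $(\alpha\beta)\gamma=\alpha(\beta\gamma)$, $(x\alpha)\beta=x(\alpha\beta)$ and
$h(x,y\alpha)=h(x,y)\alpha$, respectively. Next,
\[
(\overline{\alpha\beta})_{a,c}=-\kappa[\alpha_{c,b},\beta_{b^*,a}]
=\kappa[\bar\beta_{a,b^*},\bar\alpha_{b,c}]=(\bar\beta\bar\alpha)_{a,c},
\]
and $h(y,x)_{a,b}=-h(x,y)_{b,a}=\kappa\,\overline{h(x,y)}_{a,b}$.

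(2) We have $[y_a,x_{a^*}]=-\kappa[x_{a^*},y_{a^{**}}]$, which is the first identity. For the
second, write
\[
\langle x\alpha,y\rangle=[[x_b,\alpha_{b^*,a}],y_{a^*}]
=[x_b,[\alpha_{b^*,a},y_{a^*}]]+[h(x,y)_{b,a^*},\alpha_{b^*,a}]
\]
and note that $[\alpha_{b^*,a},y_{a^*}]=\kappa[y_{a^*},\bar\alpha_{a,b^*}]=(y\bar\alpha)_{b^*}$.

(3) This follows from Lemma \ref{calculus} and Proposition \ref{lift}(1).

(4) By the Jacobi identity,
\[
[[x_a,y_{a^*}],z_c]=[x_a,h(y,z)_{a^*,c}]-[y_{a^*},h(x,z)_{a,c}]
=\bigl(x\,h(y,z)-\kappa\,y\,h(x,z)\bigr)_c.\qedhere
\]
\end{proof}

Since $A$ has weight zero, two weight vectors of $M$ are orthogonal unless their weights are
opposite. We use this constantly. We write $M[\mu]$ for the space of elements of $V$-weight $\mu$,
and $A^j$ for the span of all products of $j$ elements of $A$.

For a block $b$ in $F$ define $\iota_b:A\to M$ by $\iota_b(\alpha)_a=\alpha_{b,a}$. Its image $M^b$
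consists of all elements of $F$-weight $\delta_b$. The definitions give
\begin{equation}\label{eq:iota}
\iota_b(\alpha)\beta=\iota_b(\alpha\beta)=\alpha_{b,c}\cdot\iota_{c^*}(\beta),\qquad
h(\iota_b(\alpha),\iota_{b^*}(\beta))=-\kappa\,\bar\alpha\beta,
\end{equation}
where $\alpha_{b,c}\in\cL^F$ acts on $M$. Thus $h(M^b,M^{b^*})=A^2$. The next lemma transfers this to
the original coordinates.

\begin{lem}\label{full}
The space $h(M[-\mu],M[\mu])$, $\mu\in\Omega$, depends only on the orbit of $\mu$. The sum of these
spaces over all orbits contains $A^2$.
\end{lem}

\begin{proof}
The first assertion holds because $h$ is invariant. Let $X\subset F$ be the set of indices of a
block $b$. The $\g^X$-module $M$ is a sum of simple modules of length at most $\ell$ and degree at
most $k$, and $M^b$ and $M^{b^*}$ lie in the sum of those of degree $k$. Let $B,B'$ be simple
submodules of degree $k$ with $h(B',B)\ne0$. Then $B'\cong B^*$, and an invariant pairing between
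them is unique up to a scalar. So $h(B',B)$ is spanned by $h(f,e)$, where $e\in B$ is any extremal
weight vector and $f\in B'$ has the opposite weight. Since $\ell<r$, we can choose $e$ so that its
weight involves only the coordinates of $V$. This weight then belongs to $\Omega$.
\end{proof}

Lemma \ref{full} will be used in the following form. Choose one $\mu$ in each orbit, and let $e$ and
$f$ run over $M[\mu]A^i$ and $M[-\mu]A^j$, where $i,j\ge0$ and $A^0$ means no factor. Then the span of
the elements $h(f,e)$ contains $A^{i+j+2}$, and so does the span of the elements $h(e,f)$. We refer to
this as \emph{varying the orbit}.

\begin{prop}\label{nilp}
If $A^m=0$, then $I$ is nilpotent of class at most $2m$.
\end{prop}

\begin{proof}
We first show that $\wt IM\subseteq MA$. The elements $z\in\cL^F$ with $zM\subseteq MA$ form a
$\g^F$-invariant ideal. By Lemma \ref{polar} it is enough to consider an element $z$ whose $E$-weight
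$\nu$ is a sum of $2k$ distinct $\tau_i$, $i\in F$. Let $x\in M$ have $F$-weight $\xi$ and suppose that
$zx\ne0$. Then $|\xi|\le k$ and $|\xi+\nu|\le k$, which forces $\nu=\delta_b+\delta_c$ and
$\xi=-\delta_c$ for some blocks $b,c$. So $z=\alpha_{b,c}$ and $x=\iota_{c^*}(\beta)$, and
$zx=\iota_b(\alpha)\beta\in MA$ by (\ref{eq:iota}).

By Corollary \ref{odd}, $\wt I$ annihilates $A$, so it acts on $M$ by $A$-linear maps. Hence a product
of $m$ elements of $\wt I$ annihilates $M$, and a product of $2m-1$ of them annihilates
$\langle M,M\rangle$. The space $J_0$ is the sum of $\langle M,M\rangle$ and the spaces
$[G_\nu,G_{-\nu}]$ with $|\nu|>k$, and $\wt I$ annihilates the latter by Corollary \ref{odd}. The
result now follows from Proposition \ref{key}.
\end{proof}

\subsection{Unitary elements of $\wt L$}
In general $\langle x,y\rangle$ does not belong to $\wt L$, just as a single diagonal matrix unit does
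not belong to $sl_n$. Let $M'$ be the set of $\Sigma(F)$-invariant elements $x\in M$ such that
\[
\langle x,M^b\rangle\subseteq\cL^F\quad\text{for all blocks }b\text{ in }F,
\]
and put $M_j=M'A^j$. Elements of $M'$ have $F$-weight zero, so they are orthogonal to all $M^b$.

\begin{prop}\label{inside}
$(1)$ $M'$ is invariant under $A$, $\wt L$ and $\g(V)$, and it contains $M[\mu]$ for all
$\mu\in\Omega$.

$(2)$ If $x\in M_2$ and $y\in M'$ are weight vectors whose weights are not opposite, then
$\langle x,y\rangle$ and $\langle y,x\rangle$ belong to $\wt L$.

$(3)$ $[\langle M_2,M'\rangle,\langle M_2,M'\rangle]\subseteq\wt L$.
\end{prop}

\begin{proof}
(1) The spaces $M^b$ are invariant under $A$, $\wt L$ and $\g(V)$, so the invariance of $M'$ follows
from Proposition \ref{coord}(2),(3). Let $x\in M[\mu]$ with $\mu\in\Omega$. Then $x$ is fixed by
$\Sigma(F)$ by Proposition \ref{lift}(1). The weight of $\langle x,M^b\rangle$ has degree $2k$, so this
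space lies in $\cL^F$ by Lemma \ref{calculus}(2).

(2) Let $x,y\in M'$, $e\in M^b$ and $f\in M^{b^*}$. By (\ref{eq:bracket}),
\begin{equation}\label{eq:main}
\langle x\,h(e,f),y\rangle-\kappa\langle f,e\,h(x,y)\rangle
=[\langle x,e\rangle,\langle f,y\rangle]\in\cL^F.
\end{equation}
If $h(x,y)=0$, we get $\langle xA^2,y\rangle\subseteq\cL^F$. These elements are $\Sigma(F)$-invariant,
so they lie in $\wt L$ by Proposition \ref{lift}(3). This proves (2).

(3) Let $z,z'\in\langle M_2,M'\rangle$. By (\ref{eq:main}) there are $s\in\langle M^{b^*},M^b\rangle$
and $s'\in\langle M^{c^*},M^c\rangle$ such that $z-s$ and $z'-s'$ lie in $\cL^F$. By
(\ref{eq:bracket}), $[s,z']=[z,s']=[s,s']=0$. Hence $[z,z']=[z-s,z'-s']\in\cL^F$, and this element is
again $\Sigma(F)$-invariant.
\end{proof}

\section{Classification of stable $\Gamma$-graded Lie algebras}\label{sec:class}

In this section we first show that the kernel $P$ of $\pi:\wt L\to L$ acts trivially on a suitable
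algebra $R(\cM)$, and use this to describe the ideal $I$. Then we prove the structure and
classification theorems. At the end we discuss the condition (\ref{eq:stable}).

\subsection{The top ideal}\label{sub:top}
We keep the assumption $d=2k$. No effort is made to optimize the exponents below; what matters is
that they are absolute constants.

\begin{lem}\label{kernel}
Let $p\in P$ be a weight vector of non-zero weight. Then

$(1)$ $h(M_4,pM_4)=0$;

$(2)$ $\langle pM_4,M_{24}\rangle\subseteq P$.
\end{lem}

\begin{proof}
Since $p$ has non-zero weight, it annihilates $A$ and so acts on $M$ by an $A$-linear map.

(1) It is enough to show that $A^4h(x,py)A^4=0$ for all weight vectors $x,y\in M'$. Let $\xi,\eta$ be
their weights. We may assume that $\xi+\eta\ne0$, since otherwise $h(x,py)=0$. Given two orbits, choose
$\mu,\mu'$ as in Lemma \ref{choice} and take
\[
e\in M[\mu]A^2,\qquad e'\in M[\mu']A^2,\qquad f\in M[-\mu],\qquad f'\in M[-\mu'].
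\]
The elements $s=\langle e,x\rangle$ and $s'=\langle y,e'\rangle$ lie in $\wt L$ by Proposition
\ref{inside}. If $h(x,py)\neq0$, then $[[p,s],s']\in P$ has weight $\mu+\mu'$. This weight has degree
$d$, so $[[p,s],s']=0$ by Proposition \ref{lift}(4).

The vectors $e,x$ are orthogonal to $y,e'$. Hence $ss'=s's=0$ as operators on $M$, and therefore
$sps'+s'ps=0$. By the choice of the supports, we have $sf'=0$, $s'f'=y\,h(e',f')$, and
$h(f,sz)=h(f,e)h(x,z)$ for all $z\in M$. Thus
\[
0=h(f,sps'f')=h(f,e)\,h(x,py)\,h(e',f').
\]
Varying both orbits gives $A^4h(x,py)A^4=0$.

(2) Let $x,y\in M_4$ have weights $\xi,\eta$. In a given orbit choose $\mu$ whose support differs from
those of $\xi$ and $\eta$, and take $e\in M[\mu]A^4$ and $f\in M[-\mu]A^4$. Then $\langle x,e\rangle$ and
$\langle y,f\rangle$ lie in $\wt L$, and
\[
q=[p,\langle x,e\rangle]=\langle px,e\rangle+\langle x,pe\rangle\in P.
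\]
By (1), the operator $u_{y,f}$ kills $px$ and $pe$. It sends $e$ to $y\,h(f,e)$, and it kills $x$ if
$\eta\ne-\xi$. In that case
\[
\langle px,y\,h(f,e)\rangle=[\langle y,f\rangle,q]\in P.
\]
Varying the orbit, we see that $\langle px,z\rangle\in P$ for every weight vector $z\in M_{14}$ of weight
different from $-\xi$.

Now let $\eta$ be arbitrary and take $e\in M[\mu]A^{14}$, with $\mu$ and $f$ as before. We have just shown
that $\langle px,e\rangle\in P$. Hence
\[
\langle px,y\,h(f,e)\rangle=[\langle y,f\rangle,\langle px,e\rangle]\in P.
\]
Varying the orbit gives $\langle px,yA^{20}\rangle\subseteq P$, as required.
\end{proof}

Define
\[
N=M_{24},\qquad N_0=\{x\in N\mid h(N,x)=0,\ \langle x,N\rangle\subseteq P\},\qquad \cM=N/N_0.
\]
By Proposition \ref{coord}, $N_0$ is invariant under $A$, $\wt L$ and $\g(V)$. So $\cM$ is a hermitian
$A$-module of degree at most $k$. Put $R=R(\cM)$. For $z\in\wt L$ we have
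$[z,\theta_{x,y}]=\theta_{zx,y}+\theta_{x,zy}$. Hence $\wt L$ acts on $R$ by derivations which commute with
the involution.

\begin{lem}\label{descent}
$P$ acts trivially on $R$.
\end{lem}

\begin{proof}
By Lemma \ref{kernel}, the weight vectors in $P$ of non-zero weight act on $\cM$ as zero. Let $p\in P$ have
weight zero. On $\cM$ it commutes with the projections onto the weight spaces. It also commutes with every
$z\in\wt L$ of non-zero weight, because $[p,z]$ is an element of $P$ of non-zero weight.

Let $x,y\in M_2$ have weights $\xi,\eta$. In a given orbit choose $\mu$ whose support differs from those of
$\xi$ and $\eta$, and take $e\in M[-\mu]$ and $f\in M[\mu]$. Then $\langle x,e\rangle$ and
$\langle f,y\rangle$ are elements of $\wt L$ of non-zero weight, and
\[
u_{x,e}\,u_{f,y}=\theta_{x\,h(e,f),\,y}+\theta_{e\,h(x,y),\,f}.
\]
The two summands have their images in the weight spaces of $\xi$ and $-\mu\ne\xi$. Therefore $p$ commutes on
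$\cM$ with the first summand. Varying the orbit, we see that $p$ commutes with $\theta_{x,y}$ for all
$x,y\in N$.
\end{proof}

\begin{thm}\label{top}
Let $L$ be a stable $\g$-algebra of degree at most $d=2k$, and let $I$, $\cM$ and $R$ be as above. Then $L$
acts on $R$ by derivations commuting with the involution, and $L$ has invariant ideals
$Z_1\subseteq U\subseteq I$ with the following properties.

$(1)$ $Z_1$ is central in $U$, and there is an isomorphism $U/Z_1\cong\su(\cM)/Z_2$, equivariant for $L$ and
$\g$, where $Z_2$ lies in the centre of $R$.

$(2)$ $I/U$ is nilpotent of class at most $204$.
\end{thm}

\begin{proof}
The action of $L=\wt L/P$ is given by Lemma \ref{descent}. The space $\wt K=\langle N,N\rangle$ is a subalgebra
of $G_0$ normalized by $\wt L$ and $\g(V)$. Its action on $\cM$ is a surjective homomorphism
$\wt K\to\fu(\cM)$. By Proposition \ref{inside}(3), $\wt U=[\wt K,\wt K]$ is an ideal of $\wt L$. Put
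$U=\pi(\wt U)$. We have two equivariant surjections
\[
\pi:\wt U\to U,\qquad\phi:\wt U\to\su(\cM).
\]
Let $Z_1=\pi(\ker\phi)$ and $Z_2=\phi(\wt U\cap P)$, so that $U/Z_1\cong\su(\cM)/Z_2$. If $z\in\ker\phi$, then
$zN\subseteq N_0$ and so $[z,\wt K]\subseteq\langle N_0,N\rangle\subseteq P$. Hence $Z_1$ is central in $U$. By
Lemma \ref{descent}, $Z_2$ is central in $R$. This proves (1).

For a quotient $L^\flat$ of $L$ by an invariant ideal, Proposition \ref{lift}(5) gives surjections
$A\to A^\flat$, $M\to M^\flat$ and $G_0\to G_0^\flat$ preserving all products. (We use the same $d$ for
$L^\flat$.) First take $L^\flat=L/I$. Its degree is less than $d$, so $A^\flat=0$. Hence $N$ and $\wt U$ are mapped
to zero, and $U\subseteq I$.

Now take $L^\flat=L/U$. Given three orbits, choose $\xi$ in the third one, and then $\mu,\mu'$ in the first two as
in Lemma \ref{choice} with $\eta=\xi$. Let $e,e',g,g'\in N$ have weights $\mu,\mu',-\xi,\xi$. By
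(\ref{eq:bracket}),
\[
\langle e\,h(g,g'),e'\rangle=[\langle e,g\rangle,\langle g',e'\rangle]\in\wt U.
\]
The image of this element lies in $P^\flat$ and has a weight of degree $d$, so it is zero. Apply the element to
$f'\in M[-\mu']$ and pair the result with $f\in M[-\mu]$. We find that $h(f,e)\,h(g,g')\,h(e',f')$ is mapped to
zero in $A^\flat$. Varying the three orbits gives $(A^\flat)^{26+50+26}=0$. Now (2) follows from Proposition
\ref{nilp} applied to $L^\flat$.
\end{proof}

\subsection{Structure and classification}
Applying Corollary \ref{odd} and Theorem \ref{top} to the algebras $L/L_{j+1}$, with $d=j$, we obtain our main
result.

\begin{thm}[The structure theorem for stable $\Gamma$-graded Lie algebras]\label{structure}
Let $\Gamma$ be any finite weight system and let $L$ be a stable $(\Gamma,\g)$-graded Lie algebra. Let $L_j$ be the
ideal of $L$ generated by its simple $\g$-submodules of degree at least $j$.

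$(1)$ If $j$ is odd, then $L_j/L_{j+1}$ is nilpotent of class at most $2$.

$(2)$ If $j=2k$, then there are an ideal $U_k$ of $L$ with $L_{j+1}\subseteq U_k\subseteq L_j$, an associative
algebra $A_k$ with involution and a hermitian $A_k$-module $\cM_k$ of degree at most $k$ such that $L_j/U_k$ is
nilpotent of class at most $204$ and $U_k/L_{j+1}$ is centrally isogenous to $\su(\cM_k)$.
\end{thm}

For example, $L/L_3$ is $\Theta_n$-graded in type $A$ and $BC_r$-graded otherwise. If $d=3$, then $L$ is an extension
of such an algebra by a nilpotent ideal of class at most $2$. More generally, $L_3$ is solvable whenever $L$ has no
simple submodules of even degree greater than $2$.

When the series (\ref{eq:series}) has only one non-zero factor, we get a classification by the models of Example
\ref{model}. The hypothesis of the next theorem holds automatically if $d=2$.

\begin{thm}[Classification]\label{classification}
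Let $L$ be a stable $(\Gamma,\g)$-graded Lie algebra which is generated as an ideal by its simple submodules of the
largest degree $d$. Then $d$ is even, and $L$ is centrally isogenous to $\mathfrak u(\cM)$ for a hermitian module
$\cM$ of degree at most $d/2$ over an associative algebra with involution.
\end{thm}

\begin{proof}
Since $L=I$ is perfect, it has no non-zero nilpotent quotients. So $d=2k$ by Corollary \ref{odd}, and $U=L$ in
Theorem \ref{top}. Thus $L/Z_1\cong\su(\cM)/Z_2$. The preimage of $\g$ in $\su(\cM)$ is a central extension of $\g$,
so its derived algebra is the image of an embedding $\varphi:\g\to\su(\cM)$. Let $\mathfrak u$ be the ideal of
$\fu(\cM)$ generated by $\varphi(\g)$. Since $\g$ generates $L$ as an ideal, $\su(\cM)=\mathfrak u+Z_2$. Hence $L$ is
centrally isogenous to $\mathfrak u$.

It remains to check that $\cM$ has degree at most $k$ for the action $\varphi$. Let $\rho$ be the original action. By
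equivariance, $[\rho(x),\varphi(y)]=\varphi([x,y])$ for $x,y\in\g$. So $\rho-\varphi$ is a representation commuting
with $\varphi$. In both of them the root vectors shift the finitely many $\rho$-weights and therefore act nilpotently.
Hence $\cM$ is a sum of finite dimensional simple modules $V(\lambda)\otimes V(\lambda')$ over $\g\oplus\g$. For each of
these, $\lambda+\lambda'$ is a highest weight for $\rho$, so it has length at most $\ell$ and degree at most $k$. As
$\lambda$ and $\lambda'$ are dominant, the same is true of $\lambda$.
\end{proof}

Recall that a Lie algebra is \emph{prime} if no two of its non-zero ideals commute. An associative algebra with
involution is \emph{$*$-prime} if the product of any two non-zero $*$-invariant ideals is non-zero.

\begin{thm}\label{prime}
Let $L$ be a prime stable $(\Gamma,\g)$-graded Lie algebra. Then there is a $*$-prime associative algebra $R$, with Lie
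algebra of skew elements $K$, such that
\[
0\ne\ad[K,K]\subseteq L\subseteq\Der(R,*),
\]
where $\Der(R,*)$ consists of the derivations commuting with the involution.
\end{thm}

\begin{proof}
Let $d$ be the largest degree occurring in $L$. A prime algebra has no non-zero solvable ideals. So $d$ is even, and in
Theorem \ref{top} we have $U\ne0$ and $Z_1=0$. This gives an $L$-equivariant surjection $\psi:[K,K]\to U$, where $K$ is
the algebra of skew elements of $R=R(\cM)$. By construction, $\psi(z)$ acts on $R$ as $\ad z$.

The ideal of $\wt L$ generated by the vectors of non-zero weight is mapped onto $L$ and annihilates $A$. Each of its
elements $z$ acts on $R$ by commutation with $\hat z=(z,-z)\in\End\cM\oplus(\End\cM)^{op}$, and
$\hat zR+R\hat z\subseteq R$. It follows that $RR_1R$ is $L$-invariant for every ideal $R_1$ of $R$. This property passes
to the quotients of $R$ by $L$-invariant ideals.

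By Zorn's lemma, there is a maximal $L$-invariant $*$-ideal $R_0$ with $\psi(R_0\cap[K,K])=0$. Replace $R$ by $R/R_0$. The
map $\psi$ is still defined, and now every non-zero $L$-invariant $*$-ideal $R_1$ gives a non-zero ideal
$\psi(R_1\cap[K,K])$ of $L$. If $R_1R_2=0$ for two such ideals, then also $R_2R_1=0$. So the corresponding ideals of $L$
commute, which is impossible. In particular, the $L$-invariant nilpotent $*$-ideal $\{x\mid RxR=0\}$ is zero. For arbitrary
non-zero $*$-ideals $R_1,R_2$, the ideals $RR_iR$ are therefore non-zero and $L$-invariant, and so $R_1R_2\ne0$. Thus $R$ is
$*$-prime. Finally, the kernel of the action of $L$ on $R$ commutes with $U$, so it is zero.
\end{proof}

If $L$ is simple, then $L=U=\ad[K,K]$. In the stable range this gives a proof of Zelmanov's description \cite{Ze} of the
simple weight graded algebras which uses no Jordan theory.

\subsection{The stable range}
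We conclude with two examples which show that the condition on the length is essential. In both of them $\g=sl_n$.

\begin{example}\label{E8}
The split Lie algebra of type $E_8$ decomposes as $sl_9\oplus\wedge^3V\oplus\wedge^3V^*$. Here $\ell=d=3$, and $L_3=L$ is
simple. So the inequality $n>3\ell$ cannot be replaced by $n\ge3\ell$ in Theorem \ref{structure}.
\end{example}

\begin{example}\label{grassmann}
Let $n=2\ell$ with $\ell$ even. Let $W=(\wedge V)\otimes V^*$ be the simple Lie superalgebra of derivations of the exterior
algebra $\wedge V$, see \cite{Kac}. The highest weights of the $\g$-module $W$ are of the form
$\varepsilon_1+\dots+\varepsilon_j$ or $\varepsilon_1+\dots+\varepsilon_j-\varepsilon_n$ with $0\le j<n$. After normalization
they all have length at most $\ell$. The largest degree is the odd number $d=\ell+1$, attained by the second weight for
$j=\ell$.

Let $\Lambda$ be the Grassmann algebra on infinitely many generators, and let $L$ be the ideal generated by $\g\otimes1$ in the
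Lie algebra $(W_{\bar0}\otimes\Lambda_{\bar0})\oplus(W_{\bar1}\otimes\Lambda_{\bar1})$. Then $L$ is weight graded. Since $W$ is
finite dimensional and simple, $L_d$ contains $w\otimes\lambda$ for all homogeneous $w\in W$ and all sufficiently long monomials
$\lambda$ of the same parity. As $W$ is perfect, $L_d$ is not solvable. Thus Theorem \ref{structure} fails for $n=2\ell$ with
$\ell$ arbitrarily large, and the factor $3$ in (\ref{eq:stable}) cannot be replaced by any constant smaller than $2$.
\end{example}

\end{document}
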